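# The Strong Nine Dragon Tree Conjecture holds for k = 1, and within k − 1 edges for every k

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Strong Nine Dragon Tree Conjecture states that a graph of fractional arboricity at most $k+\frac{d}{d+k+1}$ decomposes into $k+1$ forests, one of which has at most $d$ edges in each component. It was known for $d\le 2(k+1)$. Beyond that range the best bound was $d+\Theta(d^2/k)$. We prove the bound $d+k-1$ for all $k$ and $d$, which settles the conjecture for $k=1$. The bound follows from a sharp vertex-weighted refinement of Nash-Williams' theorem.

## 1. Introduction

Graphs are finite and loopless, and may have parallel edges. For a graph $G=(V,E)$ and $A\subseteq V$, let $e(A)$ be the number of edges with both ends in $A$. A *decomposition* of $G$ is a partition of $E$, and each part is regarded as a graph on $V$. The *fractional arboricity* of $G$ is
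$$\gamma(G)=\max_{A\subseteq V,\ |A|\ge2}\frac{e(A)}{|A|-1}.$$
Nash-Williams [1] proved that $G$ decomposes into $t$ forests if and only if $\gamma(G)\le t$.

For positive integers $k,d$, let $f(k,d)$ be the least integer such that every graph with
$$\gamma(G)\le k+\frac{d}{d+k+1}$$
decomposes into $k+1$ forests, one of which has at most $f(k,d)$ edges in each component. Montassier, Ossona de Mendez, Raspaud and Zhu [2] posed the following conjecture.

**Strong Nine Dragon Tree Conjecture.** $f(k,d)\le d$ for all positive integers $k,d$.

### Previous results

Jiang and Yang [3] proved the weaker statement in which one forest is only required to have maximum degree at most $d$. Grout and Moore [4] proved the analogue of the conjecture for *pseudoforests*, that is, graphs with at most one cycle in each component.

The conjecture itself was proved for $(k,d)=(1,2)$ by Kim, Kostochka, West, Wu and Zhu [5], and for $d=1$ by Yang [6]. Mies and Moore proved it for $d\le k+1$ [7], and then for $d\le 2(k+1)$ [8]. Thus for $k=1$ it was known only when $d\le4$.

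For $d>2(k+1)$, the best bound I know of is also due to Mies and Moore [9]:
$$f(k,d)\le d+\left\lceil k\ell\left(\frac{d}{k+1}-\frac{\ell+1}{2}\right)\right\rceil,\qquad \ell=\left\lfloor\frac{d-1}{k+1}\right\rfloor. \tag{1}$$
They report that Yang, Zhang and Zhu announced a similar result.

Mies and Moore [8] also conjectured a strengthening. Call $G$ *$(k,d)$-sparse* if
$$(k+1)(k+d)|A|-(k+d+1)e(A)\ge k^2$$
for every nonempty $A\subseteq V$. They conjectured that the bound $d$ holds for every $(k,d)$-sparse graph that decomposes into $k+1$ forests, and proved this for $d\le2(k+1)$.

### New results

**Theorem 1.** *Let $k,d$ be positive integers. Suppose that $G$ decomposes into $k+1$ forests and that*
$$e(A)<\Big(k+\frac{d}{d+k+1}\Big)|A|\qquad\text{for every nonempty }A\subseteq V. \tag{2}$$
*Then $G$ decomposes into $k+1$ forests, one of which has at most $d+k-1$ edges in each component. Under these hypotheses, $d+k-1$ is best possible for all $k$ and $d$.*

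**Corollary 2.** *For all positive integers $k,d$,*
$$d\le f(k,d)\le d+k-1.$$
*For $k=1$ and every $d$, both the Strong Nine Dragon Tree Conjecture and its $(k,d)$-sparse strengthening are true.*

The error term in (1) is quadratic in $d$ for fixed $k$, whereas ours does not depend on $d$. The new bound is strictly better in every previously open case. Indeed, $d>2(k+1)$ gives $\ell\ge2$, so the expression inside the ceiling in (1) exceeds $k\ell(\ell-1)/2\ge k$. Together with [8], Corollary 2 also gives $f(k,d)<3d/2$ for all $k$ and $d$.

Theorem 1 is the constant-weight case of the following statement.

**Theorem 3.** *Let $k\ge1$ and suppose that $G$ decomposes into $k+1$ forests. Let $w:V\to(0,\infty)$, write $w(A)=\sum_{v\in A}w(v)$, and suppose that*
$$w(A)\le (k+1)|A|-e(A)\qquad\text{for every }A\subseteq V. \tag{3}$$
*Then $G$ decomposes into $k+1$ forests, in one of which every component has weight at most $k+1$.*

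For $k\ge2$ and $d>2(k+1)$, the exact conjecture is not proved here. We can, however, remove one of the $k-1$ extra edges for each forest that is relaxed to a pseudoforest.

**Theorem 4.** *Assume the hypotheses of Theorem 1, and let $1\le m\le k$. Then $G$ decomposes into $m$ forests, $k-m$ pseudoforests, and one further forest with at most $d+m-1$ edges in each component.*

### Method

As in [3, 7, 8, 9], we work with $k$ directed blue forests and one undirected red forest. Those papers take the blue forests to be spanning trees and try to shrink the red components directly. Here the blue forests may have many roots, and the red components may at first be arbitrarily large.

In Section 2 we arrange that every red subtree has weight at most one more than the number of blue roots it contains. In Section 3 we move red edges into the blue forests until each red component contains at most $k$ of those roots. Apart from Nash-Williams' theorem, the proofs are self-contained.

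## 2. Light frames

Fix $G$, $k$ and a weight function $w:V\to(0,\infty)$.

A *frame* is a partition $E=B_1\cup\dots\cup B_k\cup R$, together with an orientation of each $B_i$, such that $R$ is a forest and every vertex has out-degree at most one in each $B_i$. The edges of $R$ are *red*. The arcs of $B_1,\dots,B_k$ are *blue*.

A vertex with no outgoing arc in $B_i$ is a *root of $B_i$*. Let $Z_i$ be the set of these roots. For $X\subseteq V$, put
$$j(X)=\sum_{i=1}^k|Z_i\cap X|.$$
Thus exactly $k|X|-j(X)$ blue arcs have their tail in $X$.

A frame is *acyclic* if no $B_i$ contains a directed cycle, including cycles of length two. Since out-degrees are at most one, this says that each $B_i$ is a forest in which every component contains exactly one root and is directed towards it. In particular, $G$ has an acyclic frame if and only if it decomposes into $k+1$ forests.

A nonempty set $X\subseteq V$ is *red-connected* if it induces a connected subgraph of $R$. For $\mu>0$, a frame is *$\mu$-light* if
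$$w(X)\le\mu\,\bigl(1+j(X)\bigr)\qquad\text{for every red-connected }X. \tag{4}$$

This definition is motivated by fractional orientations whose fractional edges form a forest, as in the rounding method of Lenstra, Shmoys and Tardos [10]. We will not need that interpretation.

Two operations preserve lightness.

**Lemma 5.** *In a $\mu$-light frame, let $(u,v)$ be a blue arc whose ends lie in different red components. Recolouring this arc red gives a $\mu$-light frame.*

*Proof.* The red edges still form a forest. Let $j'$ be the new root count. Then $j'(X)=j(X)+1$ if $u\in X$, and $j'(X)=j(X)$ otherwise.

Let $X$ be red-connected in the new frame. If $X$ does not contain both $u$ and $v$, then it was red-connected before, and (4) persists. Otherwise, deleting the new red edge splits $X$ into two sets $X_u,X_v$ that were red-connected before. Hence
$$w(X)\le\mu\bigl(1+j(X_u)\bigr)+\mu\bigl(1+j(X_v)\bigr)=\mu\bigl(1+j'(X)\bigr).\qquad\blacksquare$$

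**Lemma 6.** *In a $\mu$-light frame, let $W$ be a red-connected set with $w(W)=\mu(1+j(W))$. Let $pq$ be a red edge with $p\in W$ and $q\notin W$. Then $q$ is a root of some $B_i$, and turning $pq$ into an arc $(q,p)$ of that $B_i$ gives a $\mu$-light frame.*

*Proof.* Let $X$ be any set that contains $q$ and induces a connected subgraph of $R-pq$. Since $R$ is a forest, $W$ and $X$ lie in different components of $R-pq$. They are therefore disjoint, and $W\cup X$ is red-connected in the given frame. By (4),
$$w(W)+w(X)\le\mu\bigl(1+j(W)+j(X)\bigr).$$
Subtracting the equality for $W$ gives
$$w(X)\le\mu\, j(X). \tag{5}$$

Taking $X=\{q\}$ and using $w(q)>0$, we see that $q$ is a root of some $B_i$. The stated change therefore produces a frame.

Every red-connected set of the new frame was red-connected before. If it does not contain $q$, its root count is unchanged. If it contains $q$, its root count has dropped by one, and (5) is exactly the required inequality. ∎

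The operation in Lemma 6 may create a blue cycle. The next proof uses Lemma 5 to break that cycle.

**Proposition 7.** *Under the hypotheses of Theorem 3, $G$ has a $1$-light acyclic frame.*

*Proof.* **Step 1: generic weights.** There are weight functions $w'$ with $0<w'<w$, arbitrarily close to $w$, whose values are linearly independent over $\mathbb Q$. They all satisfy (3). Suppose the proposition holds for each of them. There are only finitely many frames, so a single acyclic frame is $1$-light for a sequence of such functions converging to $w$. That frame is also $1$-light for $w$. We may therefore assume that the numbers $w(v)$, $v\in V$, are linearly independent over $\mathbb Q$.

**Step 2: the extremal set.** Let $\mu>0$ be the least number for which a $\mu$-light acyclic frame exists. Call such frames *optimal*. We must show that $\mu\le1$.

By the minimality of $\mu$, every optimal frame has a red-connected set for which (4) is an equality. On the other hand, at most one nonempty subset of $V$ has weight equal to an integer multiple of $\mu$. Indeed, if $w(X)=a\mu$ and $w(X')=a'\mu$ for positive integers $a,a'$, then $a'w(X)=a\,w(X')$, and linear independence forces $X=X'$.

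Consequently there is one fixed set $W$ such that
$$\text{in every optimal frame, $W$ is red-connected and } 1+j(W)=w(W)/\mu. \tag{6}$$
In particular, $j(W)$ has the same value in all optimal frames.

Call a red edge a *boundary edge* if it has exactly one end in $W$. Choose an optimal frame with as few boundary edges as possible.

**Step 3: there are no boundary edges.** Suppose that $pq$ is a boundary edge, with $p\in W$. By Lemma 6, we can turn it into an arc $(q,p)$ of some $B_i$. The resulting frame is $\mu$-light, has one fewer boundary edge, and has the same value of $j(W)$.

By our choice of frame, the resulting frame is not acyclic. Hence $B_i$ now contains a directed cycle $C$. Every directed cycle of $B_i$ uses $(q,p)$, and out-degrees are at most one, so $C$ is the only one.

Let $U$ be the vertex set of the red component that now contains $p$. Then $W\subseteq U$ and $q\notin U$. As $C$ passes through both $p$ and $q$, it has an arc $(u,v)$ with $u\in U$ and $v\notin U$. Recolour this arc red. The frame becomes acyclic, and by Lemma 5 it remains $\mu$-light. It is therefore optimal. There are two cases.

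- If $u\in W$, then $j(W)$ has increased by one. This contradicts (6).
- If $u\notin W$, then the new red edge has neither end in $W$. We have obtained an optimal frame with fewer boundary edges, contrary to our choice.

So the chosen frame has no boundary edge, and $W$ is the vertex set of a red component.

**Step 4: counting.** No blue arc has its tail in $W$ and its head outside $W$. Otherwise Lemma 5 would let us recolour it red, giving an optimal frame with a larger value of $j(W)$, contrary to (6).

Thus $W$ spans exactly $|W|-1$ red edges and exactly $k|W|-j(W)$ blue arcs. By (6) and (3),
$$\mu\bigl(1+j(W)\bigr)=w(W)\le(k+1)|W|-e(W)=1+j(W).$$
Hence $\mu\le1$. ∎

## 3. Separating the roots

The next lemma is a form of the multiple exchange property for matroid bases (see Greene [11]). We give a direct proof.

**Lemma 8.** *Let $B$ and $R$ be edge-disjoint forests on $V$. Let $Z\subseteq V$ contain at most one vertex of each component of $B$. Then there is a set $Y\subseteq R$ such that $B\cup Y$ is a forest and every component of $R\setminus Y$ contains at most one vertex of $Z$.*

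*Proof.* We use induction on $|Z|$. The case $Z=\varnothing$ is trivial.

Choose a base vertex in each component of $R$. Depth, parents and descendants are taken in $R$ with respect to these bases, and each vertex counts as its own descendant. For $z\in Z$, walk in $R$ from $z$ towards the base for as long as possible without leaving the component of $B$ that contains $z$. Let $t(z)$ be the vertex where this walk ends.

Choose $z\in Z$ for which $t(z)$ has maximum depth, and let $S$ be the set of descendants of $t(z)$. We claim that $S\cap Z=\{z\}$. Let $z'\in S\cap Z$. Both $t(z)$ and $t(z')$ lie on the path from $z'$ to its base, and $t(z')$ is no deeper than $t(z)$. So the walk from $z'$ visits $t(z)$. Hence $z'$, $t(z)$ and $z$ lie in one component of $B$, which gives $z'=z$.

If $t(z)$ is a base, apply induction to $B$, $R$ and $Z\setminus\{z\}$.

Otherwise, let $g$ be the edge of $R$ from $t(z)$ to its parent. By the definition of $t(z)$, this edge joins the component of $B$ containing $z$ to a different component of $B$. So $B+g$ is a forest, and each of its components contains at most one vertex of $Z\setminus\{z\}$. Apply induction to $B+g$, $R-g$ and $Z\setminus\{z\}$, and add $g$ to the resulting edge set.

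In either case we obtain $Y\subseteq R$ such that $B\cup Y$ is a forest and the vertices of $Z\setminus\{z\}$ lie in distinct components of $R\setminus Y$. The component containing $z$ lies inside $S$, so it contains no other vertex of $Z$. ∎

## 4. Proofs of the main results

**Proof of Theorem 3.** By Proposition 7, there is a $1$-light acyclic frame $(B_1,\dots,B_k,R)$. Keep its root sets $Z_1,\dots,Z_k$ and its function $j$ fixed.

For $i=1,\dots,k$ in turn, apply Lemma 8 to $B_i$, the current red forest and $Z_i$. Move the resulting edge set from the red forest into $B_i$. Each $B_i$ remains a forest, and the red forest only loses edges.

Let $X$ be the vertex set of a component of the final red forest. It contains at most one vertex of each $Z_i$, so $j(X)\le k$. It is also red-connected in the original frame. Therefore
$$w(X)\le1+j(X)\le k+1.\qquad\blacksquare$$

**Proof of Theorem 1.** Put $N=d+k+1$. Since $k+\frac dN=k+1-\frac{k+1}{N}$, condition (2) says that
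$$\frac{k+1}{N}|A|<(k+1)|A|-e(A)\qquad\text{for every nonempty }A\subseteq V.$$
There are finitely many sets $A$, so some constant weight $w\equiv c$ with $c>(k+1)/N$ satisfies (3).

By Theorem 3, $G$ decomposes into $k+1$ forests, in one of which each component has at most $(k+1)/c<N$ vertices. Each such component has at most $N-2=d+k-1$ edges.

For sharpness, take a path on $d+k$ vertices and replace each edge by $k+1$ parallel edges. This graph decomposes into $k+1$ forests. Every nonempty vertex set $A$ has $|A|<N$, so
$$e(A)\le(k+1)(|A|-1)<(k+1)\Big(1-\frac1N\Big)|A|,$$
which is (2). In any decomposition into $k+1$ forests, every forest is a spanning tree and so has $d+k-1$ edges. ∎

This example has fractional arboricity $k+1$, so it is not a counterexample to the conjecture. It shows that for $k\ge2$, a proof of the bound $d$ must use more than the hypotheses of Theorem 1.

**Proof of Corollary 2.** Again put $N=d+k+1$, and note that $k+\frac dN=\frac{(k+1)(k+d)}{N}$.

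If $\gamma(G)\le k+\frac dN$, then (2) holds, and $G$ decomposes into $k+1$ forests by Nash-Williams' theorem. Every $(k,d)$-sparse graph also satisfies (2). Theorem 1 now gives the upper bound and both assertions for $k=1$.

The lower bound is elementary, and we include it for completeness (compare the extremal examples in [2]). Take hubs $h_1,\dots,h_n$. For each $i\le n-k$, add $d+k$ new vertices, each adjacent to exactly $h_i,\dots,h_{i+k}$.

Suppose that some nonempty $A$ has $e(A)>(k+\frac dN)(|A|-1)$, and take $A$ minimal. Every vertex of $A$ then has more than $k$ neighbours in $A$. Let $A$ consist of $a$ hubs and $b$ other vertices. Each of the latter has all its neighbours in $A$, so $b\le(d+k)(a-1)$. This rearranges to
$$e(A)=(k+1)b\le\Big(k+\frac dN\Big)(a+b-1),$$
a contradiction. So the graph has fractional arboricity at most $k+\frac dN$.

After any $k$ forests are removed, at least $(d+k)(n-k)-k(n-1)$ edges remain. For large $n$ this exceeds $(d-1)n$, so some hub is incident with at least $d$ remaining edges. Thus $f(k,d)\ge d$. ∎

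**Proof of Theorem 4.** Choose $c$ as in the proof of Theorem 1, and take a $1$-light acyclic frame for $w\equiv c$. Throughout, roots and the function $j$ refer to this original frame. If $X$ is red-connected and $j(X)\le k$, then
$$|X|<\bigl(1+j(X)\bigr)\Big(1+\frac d{k+1}\Big)\le 1+j(X)+d.$$
Hence, for such $X$,
$$X\text{ spans at most }d+j(X)-1\text{ red edges.} \tag{7}$$

Call $B_1,\dots,B_m$ and their roots *early*. Call $B_{m+1},\dots,B_k$ and their roots *late*. Roots are counted with multiplicity.

Apply Lemma 8 successively to the early forests, as in the proof of Theorem 3. They remain forests, and every red component now contains at most $m$ early roots. In each red component choose a base vertex, taking an early root if there is one.

For every late root $v$ that is not a base, take the first edge on the red path from $v$ to its base. Direct it out of $v$ and move it into one late class in which $v$ is a root. Distinct vertices use distinct edges, so these moves can be made simultaneously.

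Let $X$ be the vertex set of a resulting red component, and let $z$ be its vertex that was nearest to the base. All late roots in $X$ are at $z$, so $j(X)\le m+(k-m)=k$. Let $s$ be the number of late classes in which $z$ still has no outgoing arc.

- If $z$ is a base, then $X$ has $s$ late roots and at most $m$ early roots.
- Otherwise, $X$ has $s+1$ late roots and, by the choice of base, at most $m-1$ early roots.

In both cases $j(X)-s\le m$.

If $z$ is incident with at least $s$ red edges, direct $s$ of them out of $z$ and move one into each of the $s$ available late classes. By (7), at most $d+j(X)-1-s\le d+m-1$ red edges remain in $X$.

Otherwise, move all red edges at $z$ into distinct available late classes in the same way. Then $z$ is isolated in the red forest, and every other red component inside $X$ has at most $m$ roots. By (7), each has at most $d+m-1$ edges.

Do this for every $X$. Every vertex still has out-degree at most one in each late class, so the late classes are pseudoforests. ∎
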